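# On Metrics Realizable by Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite metric is *planar* if it is the restriction of the shortest-path metric of an edge-weighted planar graph to a subset of its vertices. We prove that deciding whether a given metric is planar is NP-complete, even when all distances are integers smaller than the number of points. In contrast, metrics realizable by trees, or by plane graphs with all points on one face, are characterized by four-point conditions. The main step is to show that it is NP-hard to decide whether a matrix is the entrywise minimum of two supermodular matrices.

We complement this result in two ways. First, for each $\varepsilon>0$, it is NP-hard to approximate within a factor of $n^{1/2-\varepsilon}$ the least distortion with which an $n$-point metric embeds into a planar graph. Second, both hardness results hold for graphs embeddable in any fixed surface.

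## 1. Introduction

A graph $H$ with positive edge lengths *realizes* a finite metric $(X,d)$ if $X\subseteq V(H)$ and the distance in $H$ between any two points $x,y\in X$ equals $d(x,y)$. Besides the points of $X$, the graph may have any number of further vertices, called *Steiner vertices*. The study of realizations goes back to Hakimi and Yau [HY65]. Each class of graphs gives rise to a recognition problem: given a distance matrix, does some graph in the class realize it?

For trees, the answer is given by the classical four-point condition [Bun74]. Another four-point condition characterizes the metrics realizable by a plane graph in which the points lie on one face, in a prescribed cyclic order [HLST88, CO20]. Both conditions can be tested in polynomial time. In this work we consider arbitrary planar graphs, with no restriction on where the points lie. To the best of our knowledge, neither a polynomial-time algorithm nor a hardness result was known in this case.

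The difficulty comes from the Steiner vertices. Without them, one would list the pairs of points that have no third point between them, and test the resulting graph for planarity. With them, two shortest paths may cross at a new vertex, as long as no shortcut is created. Whether a set of crossings is harmless depends on all of them together.

### 1.1. Main Result

We call a metric *planar* if some planar graph realizes it. In the problem PLANAR METRIC we are given a finite metric with rational distances, and we are asked whether it is planar.

Our main result, Theorem 6.2, states that PLANAR METRIC is NP-complete. Hardness holds even for $n$-point metrics whose distances are integers smaller than $n$. Consequently, unless NP = coNP, non-planarity of metrics has no polynomial-size certificates that can be checked in polynomial time, such as those that Kuratowski's theorem supplies for graphs.

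### 1.2. Minimum Distortion

When a metric is not planar, one may look for a planar graph that approximates it. Every $n$-point metric embeds into its minimum spanning tree with distortion at most $n-1$. In Theorem 7.3 we show that, for each fixed $\varepsilon\in(0,1/2)$, it is NP-hard to distinguish metrics that embed into a planar graph with distortion $10\sqrt n$ from metrics that require distortion at least $n^{1-\varepsilon}$.

### 1.3. Graphs on Surfaces

Allowing the host graph to have bounded genus does not make either problem easier. Theorem 7.4 extends both hardness results to every class of bounded Euler genus that contains the planar graphs.

### 1.4. Related Work

The closest earlier results concern points on a single face. The characterization of this case is due to Hurkens, Lovász, Schrijver and Tardos [HLST88]. Chang and Ophelders [CO20] constructed planar realizations of quadratic size for Monge distance matrices, and Chen and Tan [CT25] treated directed distances. Our hard instances consist of two such one-face problems, on the two sides of a common cycle. We use the standard fact that distances between boundary points of a disc satisfy the Monge inequalities (see for instance [FR06]). The grid in Lemma 5.2 is a variant of the construction in [CO20], and we include its short proof.

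Krauthgamer, Nguyễn and Zondiner [KNZ14] showed that distances between $n$ terminals are preserved by a minor with $O(n^4)$ vertices. This gives membership in NP.

Minimum distortion has been studied for several other hosts. For metrics of unweighted graphs, it has constant-factor approximation algorithms when the host is a tree or an outerplanar graph [BIS07, CDNRV12]. When the host is a Euclidean space of fixed dimension, it is hard to approximate within a polynomial factor [MS10]. Our distortion reduction borrows two ideas from graph drawing. One is to prescribe which pairs of edges may cross [Kra91]. The other is to encode an ordering problem in the order of parallel paths, as in hardness proofs for simultaneous embedding [ADN15].

### 1.5. Proof Sketch and Organization of the Paper

Section 2 fixes notation and states the results that we take from the literature.

In Section 3 we study *two-sheeted* matrices, that is, entrywise minima of two supermodular matrices. Each position of such a matrix can be coloured by a sheet that attains the minimum there. By prescribing the mixed second differences of the matrix, we obtain three gadgets that constrain this colouring. In Section 4 we assemble the gadgets into a matrix that is two-sheeted exactly when a given formula is satisfiable (Theorem 4.2).

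In Section 5 we turn a matrix into a metric, defined by a long cycle with one chord for each entry. In a planar realization, the shortest paths corresponding to chords cannot cross the cycle. The two sides of the cycle therefore provide two sheets (Lemma 5.1). Conversely, two sheets can be realized by two weighted grids (Lemma 5.2).

The main theorem follows in Section 6. Section 7 contains the results on distortion, which use a separate reduction, and the extension to surfaces.

## 2. Preliminaries

We write $[k]=\{1,\dots,k\}$, and $\mathbf 1_S$ for the indicator function of a set $S$.

**Metrics:** Weighted graphs are finite and undirected, and have positive real edge lengths. The shortest-path distance in $H$ is denoted by $d_H$. A weighted graph $H$ is a *host* for $(X,d)$ with *distortion* $\Delta$ if $X\subseteq V(H)$ and
$$d(x,y)\le d_H(x,y)\le \Delta\cdot d(x,y)\qquad\text{for all }x,y\in X.$$
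Thus a realization is a host with distortion $1$. We let $\mathrm{pd}(d)$ be the infimum of the distortions of planar hosts.

**Theorem 2.1** ([KNZ14]). *Let $H$ be a connected weighted graph and let $X$ be a set of $n$ vertices. Then $H$ has a minor on $O(n^4)$ vertices that contains $X$ and, with suitable edge lengths, has the same distances on $X$ as $H$.*

**Matrices:** We regard a matrix as a real function on $I\times I$, where $I$ is a finite interval of integers. The coordinates of a point $p\in\mathbb Z^2$ are $p_1$ and $p_2$. The *cell* $(x,y)$ is the unit square with lower left corner $(x,y)$. Its *mass* with respect to a matrix $f$ is
$$\partial f(x,y)=f(x,y)+f(x+1,y+1)-f(x+1,y)-f(x,y+1).$$
The mass of a set of cells is the sum of their masses. A matrix is *supermodular* if all of its cells have non-negative mass. Up to reversing the order of the columns, these are the Monge matrices.

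We write $p\prec z$ if $p_1<z_1$ and $p_2<z_2$. In this case, $R(p,z)$ is the set of cells in the rectangle with opposite corners $p$ and $z$. By telescoping, its mass is
$$f(p)+f(z)-f(p_1,z_2)-f(z_1,p_2).\tag{1}$$

A pair $(p,q)$ is *descending* if $p_1<q_1$ and $p_2>q_2$. We then put $p\vee q=(q_1,p_2)$. If $p\vee q\prec z$, then $R(p,z)\cup R(q,z)$ is the disjoint union of $R(p,z)$ and $R(q,(z_1,p_2))$. Its mass is therefore
$$f(p)+f(q)+f(z)-f(p_1,z_2)-f(z_1,q_2)-f(p\vee q).\tag{2}$$

**Formulas:** A *two-page formula* is a CNF formula on variables $v_1,\dots,v_s$ in which each clause has at most three literals, on distinct variables, and these are either all positive or all negative. It comes with a linear order on the positive occurrences of variables, and another on the negative occurrences. Each order satisfies the following conditions.

1. If $i<j$, then the occurrences of $v_i$ precede those of $v_j$.
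2. No two clauses $C\ne D$ *interleave*, that is, have occurrences in the order $C,D,C,D$.

De Berg and Khosravi proved that planar monotone 3-SAT is NP-complete, given a crossing-free drawing with the variables on a horizontal line, the positive clauses above it, and the negative clauses below it. Reading the connections between clauses and variables from left to right gives the two orders.

**Theorem 2.2** ([dBK12]). *Satisfiability of two-page formulas is NP-complete.*

**Orders:** An instance of BETWEENNESS consists of an integer $r$ and a list of triples $(i,j,k)$ of distinct elements of $[r]$. It asks for a linear order of $[r]$ in which $j$ lies between $i$ and $k$ for every listed triple.

**Theorem 2.3** ([Opa79]). *BETWEENNESS is NP-complete.*

## 3. Two-Sheeted Matrices

In this section we show how the masses of a matrix constrain the ways of writing it as a minimum of two supermodular matrices. We use the colours $0$ and $1$, and write $\bar\alpha=1-\alpha$.

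**Definition 3.1.** A matrix $M$ is *two-sheeted* if $M=\min(A_0,A_1)$ entrywise for some supermodular matrices $A_0$ and $A_1$. Given such matrices, a *sheet colouring* assigns to each point $p$ a colour $\alpha$ with $A_\alpha(p)=M(p)$.

**Lemma 3.2.** *Every sheet colouring of $M$ has the following properties, where masses are taken with respect to $M$.*

1. *If $p\prec z$ and $R(p,z)$ has negative mass, then $p$ and $z$ have different colours.*
2. *If $(p,q)$ is descending, $p\vee q\prec z$, and $R(p,z)\cup R(q,z)$ has negative mass, then $p,q,z$ do not all have the same colour.*

*Proof.* Suppose that the points in question all have colour $\alpha$. Replace $M$ by $A_\alpha$ in (1), respectively (2). The terms with a plus sign are unchanged, and the subtracted values do not decrease. So the set of cells has negative mass with respect to $A_\alpha$, which contradicts supermodularity. ∎

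To construct sheets we use *partial colourings*, that is, pairs $(S_0,S_1)$ of disjoint sets of points. A partial colouring *repairs* a cell $c$ of mass $\mu$ if
$$\mu+\partial\mathbf 1_{S_\alpha}(c)\ge 0\qquad\text{for }\alpha=0,1.$$
The next observation is immediate from this definition.

**Observation 3.3.** *A cell of mass $2$ is repaired by every partial colouring. If $(S_0,S_1)$ repairs every cell of $M$, then $M+\mathbf 1_{S_0}$ and $M+\mathbf 1_{S_1}$ are supermodular, and their minimum is $M$.*

A *gadget* is a set of cells with prescribed masses. Its *points* are the corners of its cells. Some points are designated as *ports*, and some colourings of the ports are designated as *legal*.

**Definition 3.4.** We use three kinds of gadgets.

1. The *inverter* at $p$ consists of the cell $p$, with mass $-1$. Its ports are $p$ and $p+(1,1)$. A colouring is legal if the ports have different colours.

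2. Let $(p,q)$ be descending, $j=p\vee q$, and $t=j+(1,1)$. The *hook* on $(p,q)$ consists of the cells in $R(p,t)\cup R(q,t)$. The cell $j$ has mass $-1$, and the others have mass $0$. Its ports are $p$ and $q$. A colouring is legal if the ports have the same colour.

3. Let $(p,q)$ be descending and $j=p\vee q$. Let $O$ be a non-empty finite set of points $z\succ j$ that all have the same coordinate sum. The *switch* with *inputs* $p,q$ and *outputs* $O$ consists of the cells in $\bigcup_{z\in O}(R(p,z)\cup R(q,z))$. The cells $p$ and $q$ have mass $-1$, the cell $j$ has mass $1$, and the others have mass $0$. Its ports are its inputs and outputs.

   The switch is *active* if its inputs have the same colour, and *idle* otherwise. A colouring is legal if the switch is idle, or if it is active and all outputs have the colour opposite to that of the inputs.

The next lemma shows that each gadget imposes exactly the constraint given by its legal colourings.

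**Lemma 3.5.** *Each gadget of Definition 3.4 has the following properties.*

1. *If $M$ has the prescribed masses on the cells of the gadget, then every sheet colouring of $M$ is legal on its ports.*
2. *Every legal colouring of the ports extends to a partial colouring of the points of the gadget that repairs all of its cells.*

*Proof.* (1) For an inverter, apply Lemma 3.2(1). For a hook, both $R(p,t)$ and $R(q,t)$ have mass $-1$, so both $p$ and $q$ differ in colour from $t$. For a switch, $R(p,z)\cup R(q,z)$ has mass $-1$ for each output $z$, and Lemma 3.2(2) applies.

(2) Let $\delta_u$ be the indicator function of the cell $u$. Define
$$Q(u)=\{v: u\prec v\},\qquad D(u)=\{v: v_1\le u_1,\ v_2\le u_2\}.$$
Then $\partial\mathbf 1_{Q(u)}=\partial\mathbf 1_{D(u)}=\delta_u$. Below, sets of points are restricted to the points of the gadget, and masses are evaluated only on its cells.

For an inverter, the colouring of the ports already repairs the cell.

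For a hook whose ports have colour $\alpha$, let $S_\alpha=D(j)$ and $S_{\bar\alpha}=\{t\}$. The only cell of the hook with corner $t$ is $j$. So $\partial\mathbf 1_{S_0}=\partial\mathbf 1_{S_1}=\delta_j$, as required.

Now consider a switch. Its prescribed masses are $\delta_j-\delta_p-\delta_q$, and $Q(p)\cap Q(q)=Q(j)$. Each input is a corner of exactly one cell of the switch, namely its lower left corner. Each output is a corner of exactly one cell, namely its upper right corner.

If both inputs have colour $\alpha$, let $S_\alpha=\{p,q\}$ and $S_{\bar\alpha}=Q(p)\cup Q(q)$. The latter set contains all outputs, and
$$\partial\mathbf 1_{S_\alpha}=\delta_p+\delta_q,\qquad \partial\mathbf 1_{S_{\bar\alpha}}=\delta_p+\delta_q-\delta_j.$$
Hence all cells are repaired.

If $p$ has colour $\alpha$ and $q$ has colour $\bar\alpha$, start with the disjoint sets
$$S_\alpha=\{p\}\cup\bigl(Q(q)\setminus Q(j)\bigr),\qquad S_{\bar\alpha}=\{q\}\cup\bigl(Q(p)\setminus Q(j)\bigr).$$
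Both indicator functions have masses $\delta_p+\delta_q-\delta_j$, so all cells are repaired. The outputs lie in $Q(j)$ and are still uncoloured. Adding an output to either set raises the mass of one cell and changes no other. We can therefore give the outputs their prescribed colours. ∎

The reflection $\rho(x,y)=(-y,-x)$ maps cells to cells, and exchanges lower left corners with upper right corners. It therefore preserves masses, and Lemma 3.5 also holds for the images of the gadgets under $\rho$.

## 4. Representing Formulas by Matrices

In this section we encode a two-page formula $\Phi$ by a matrix. Let $\Phi$ have variables $v_1,\dots,v_s$ and $m\ge1$ clauses. Put
$$K=8m+1,\qquad L=8m+4,\qquad o_i=(iL,-iL).$$

**Variables:** For each $i\in[s]$, the *upper switch* $U_i$ has inputs $o_i$ and $o_i+(3,-2)$, and outputs
$$o_i+(4t,K-4t),\qquad t\in[2m].$$
The *lower switch* is $\rho(U_i)$. Its inputs are $o_i$ and $o_i+(2,-3)$. We also place an inverter at $o_i+(2,-3)$.

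The two switches share the input $o_i$, and their other inputs are the ports of the inverter. So in a colouring that is legal for the inverter, exactly one of the two switches is active.

**Clauses:** We describe the construction for the positive clauses. For the negative clauses, we carry out the same construction and then apply $\rho$.

The outputs of the upper switches lie on the line $x+y=K$. We order them from left to right by first coordinate. These coordinates differ by at least $4$. To the $h$-th positive occurrence of $v_i$ we assign outputs number $2h-1$ and $2h$ of $U_i$, and call them its *left* and *right* outputs.

Consider a positive clause with occurrences $\omega_1<\dots<\omega_r$. Its *outer arc* is the pair consisting of the left output of $\omega_1$ and the right output of $\omega_r$. For each $h<r$ it has an *inner arc*, consisting of the right output of $\omega_h$ and the left output of $\omega_{h+1}$. Distinct arcs have no common end. Since clauses do not interleave, the intervals spanned by two arcs are disjoint or nested.

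An arc *encloses* an occurrence if both outputs of that occurrence lie in the closed interval spanned by the arc. Since clauses do not interleave, an arc encloses either all or none of the occurrences of each clause. Let $w(e)$ be the number of clauses whose occurrences are enclosed by the arc $e$.

The outer arc of a clause $C$ encloses $C$, and its inner arcs do not. Any other clause enclosed by the outer arc is enclosed by exactly one inner arc of $C$. Hence
$$w(\text{outer arc of }C)=1+\sum_{e\text{ inner arc of }C}w(e).\tag{3}$$

For each arc $e=(p,q)$, with $p$ to the left of $q$, we add gadgets as follows.

- If $w(e)$ is even, we add the hook on $(p,q)$.
- If $w(e)$ is odd, we add the inverter at $p$ and the hook on $(p+(1,1),q)$.

A colouring $\chi$ of $p$ and $q$ extends to a legal colouring of these gadgets if and only if
$$\chi(p)+\chi(q)\equiv w(e)\pmod 2.\tag{4}$$

**Lemma 4.1.** *A point shared by two distinct gadgets of this construction is a port of both. In particular, no cell belongs to two gadgets.*

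*Proof.* The points of $U_i$ satisfy $iL\le x\le iL+8m$, so distinct upper switches are disjoint. These points also satisfy $0\le x+y\le K$. The value $0$ is attained only at $o_i$, and the value $K$ only at outputs. The lower switches satisfy the reflected statements.

The two points of the inverter of $v_i$ that are not ports are $o_i+(2,-2)$ and $o_i+(3,-3)$. They lie on the line $x+y=0$ and belong to no switch.

The points of the gadgets of a positive arc $(p,q)$ satisfy $x+y\ge K$, with equality only at $p$ and $q$. It remains to compare two positive arcs. The points belonging to $(p,q)$ satisfy
$$p_1\le x\le q_1+1,\qquad y\le p_2+2,\qquad\text{and}\qquad (y\ge p_2\ \text{ or }\ x\ge q_1).$$
If two arcs span disjoint intervals, the first condition separates their gadgets. If $(p',q')$ is nested inside $(p,q)$, then its points satisfy $x\le q'_1+1<q_1$ and $y\le p'_2+2<p_2$. They therefore violate the last condition for $(p,q)$. Negative arcs are symmetric. ∎

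Translate the construction into a square $[k]^2$, where $k\ge2$ is polynomial in the size of $\Phi$. Let $\mu(c)$ be the prescribed mass of $c$ if the cell $c$ belongs to a gadget, and let $\mu(c)=2$ otherwise. Define
$$M_\Phi(x,y)=\sum_{1\le x'<x}\ \sum_{1\le y'<y}\mu(x',y').$$
Then $\partial M_\Phi=\mu$, and all entries of $M_\Phi$ have absolute value at most $2(k-1)^2$.

**Theorem 4.2.** *The integer matrix $M_\Phi$ is computable in polynomial time, and it is two-sheeted if and only if $\Phi$ is satisfiable. In that case, the two sheets can be chosen with entries of absolute value at most $2k^2$.*

*Proof.* The construction clearly takes polynomial time.

Suppose that $M_\Phi$ is two-sheeted, and fix a sheet colouring. By Lemma 3.5(1), it is legal for every gadget. Declare $v_i$ false if its upper switch is active, and true if its lower switch is active.

Assume that all variables of some positive clause are false. Then the left and right outputs of each of its occurrences have the same colour. Summing (4) over the arcs of the clause shows that the sum of their values $w(e)$ is even. This contradicts (3). The same argument applies to negative clauses, so $\Phi$ is satisfied.

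Conversely, fix a satisfying assignment. In each positive clause, mark one occurrence of a true variable. Colour each output $z$ of an upper switch by the parity of the number of marked occurrences whose right output is $z$ or lies to the left of $z$.

For an arc $e=(p,q)$, the occurrences counted at $q$ but not at $p$ are exactly the marked occurrences enclosed by $e$. There are $w(e)$ of them. Thus (4) holds, and the gadgets of all positive arcs can be coloured legally. Treat the negative clauses and the outputs of the lower switches in the same way, marking occurrences of false variables.

If $v_i$ is false, then none of its positive occurrences is marked. So all outputs of $U_i$ have the same colour $\alpha$. Give both inputs of $U_i$ the colour $\bar\alpha$, and give the remaining input of the lower switch the colour $\alpha$. This is legal for $U_i$ and for the inverter of $v_i$. It is also legal for the lower switch, which is idle. If $v_i$ is true, exchange the roles of the two switches.

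Now the ports of every gadget are coloured legally. Extend the colouring within each gadget by Lemma 3.5(2). By Lemma 4.1, these extensions combine into one partial colouring that repairs all cells of all gadgets. The remaining cells have mass $2$. Observation 3.3 gives two sheets whose entries have absolute value at most $2(k-1)^2+1\le 2k^2$. ∎

## 5. Representing Matrices by Metrics

In this section we associate a metric with a matrix, so that the two sheets correspond to the two sides of a cycle in the plane. Let $k\ge2$, and let $M$ be a matrix on $[k]^2$ whose entries are even integers of absolute value at most a positive integer $\beta$. Put
$$\sigma=4\beta,\qquad W=4k\sigma.$$

Let $Z$ be a cycle of unit-length edges that contains vertices $a_1,\dots,a_k,b_1,\dots,b_k$ in this cyclic order. For $i<k$, the segments from $a_i$ to $a_{i+1}$ and from $b_i$ to $b_{i+1}$ have $\sigma$ edges each. The two *long segments*, from $a_k$ to $b_1$ and from $b_k$ to $a_1$, have $2W$ edges each.

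The graph $G_M$ is obtained from $Z$ by adding, for all $x,y\in[k]$, a *chord* $a_xb_y$ of length $W+M(x,y)$. We let $d_M$ be the shortest-path metric of $G_M$ on the whole set $X=V(Z)$. It has the following two properties.

**P1.** *Each chord is the unique shortest path between its ends.* Indeed, the chord has length at most $W+\beta$. Any other path between its ends contains a long segment, or two chords, or a chord and a segment with $\sigma$ edges. Its length is then at least $2W$, $2(W-\beta)$, or $W-\beta+\sigma$, respectively. Each of these exceeds $W+\beta$.

**P2.** *For each $s\in X$ and each edge $uv$ of $Z$, we have $|d_M(s,u)-d_M(s,v)|=1$.* Indeed, all segments and chords have even length, so every closed walk has even length. The two distances thus have different parities, and they differ by at most $1$.

The next lemma extracts two sheets from an arbitrary planar realization.

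**Lemma 5.1.** *If $d_M$ is planar, then $M$ is two-sheeted.*

*Proof.* Let $H$ be a realization of $d_M$, drawn on the sphere. For each edge $uv$ of $Z$, fix a shortest $u$–$v$ path $P_{uv}$ in $H$. It has length $1$.

Let $z$ be a vertex of $P_{uv}$ at distance $t$ from $u$. We claim that for every $s\in X$,
$$d_H(s,z)=\min\{d_M(s,u)+t,\ d_M(s,v)+1-t\}.\tag{5}$$
By P2 and symmetry, we may assume that $d_M(s,v)=d_M(s,u)+1$. The triangle inequality then gives
$$d_M(s,u)+t\ \ge\ d_H(s,z)\ \ge\ d_M(s,v)-(1-t)\ =\ d_M(s,u)+t,$$
which proves (5).

If $0<t<1$, then (5) shows that $z\notin X$, and that $u$ and $v$ are the only points of $X$ at distance less than $1$ from $z$. Hence $z$ lies on no other path $P_{u'v'}$. So the paths $P_{uv}$ form a simple cycle $Z^*$ in $H$, which visits $X$ in the same order as $Z$.

Next, suppose that a vertex $z$ of $P_{uv}$ lies on a shortest $a_x$–$b_y$ path in $H$. Let $\bar z$ be the corresponding point of the edge $uv$ of $G_M$, subdividing that edge if necessary. By (5), the distance from $\bar z$ to any point of $X$ in $G_M$ equals the distance from $z$ to that point in $H$. So $\bar z$ lies on a shortest $a_x$–$b_y$ path in $G_M$. By P1, it follows that $z\in\{a_x,b_y\}$.

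Consequently, every shortest $a_x$–$b_y$ path in $H$ lies in one of the two closed discs bounded by $Z^*$. Let $H_0$ and $H_1$ be the subgraphs drawn in these discs. Both contain $Z^*$. Put
$$A_\alpha(x,y)=d_{H_\alpha}(a_x,b_y)-W.$$
Then $M=\min(A_0,A_1)$.

Finally, $a_x,a_{x+1},b_y,b_{y+1}$ occur in this order on the boundary of each disc. Hence shortest paths in $H_\alpha$ from $a_x$ to $b_y$ and from $a_{x+1}$ to $b_{y+1}$ share a vertex. Exchanging their final parts gives walks from $a_x$ to $b_{y+1}$ and from $a_{x+1}$ to $b_y$, with the same total length. Therefore $\partial A_\alpha(x,y)\ge0$. ∎

For the converse, we realize each sheet by a grid.

**Lemma 5.2.** *If $M$ is the minimum of two supermodular matrices with entries of absolute value at most $\beta$, then $d_M$ is planar.*

*Proof.* Let $A$ be one of the two matrices. The weighted graph $N_A$ consists of the square grid on $[k]^2$ together with pendant vertices $a_x$ and $b_y$. Its edges have the following lengths.

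| Edge | Length |
|---|---|
| $(x,y)$ to $(x+1,y)$ | $\sigma$ |
| $(x,y)$ to $(x,y+1)$ | $\sigma+A(x,y+1)-A(x,y)$ |
| $a_x$ to $(x,1)$ | $W/2-\sigma(k-x)+A(x,1)$ |
| $b_y$ to $(k,y)$ | $W/2-\sigma(y-1)$ |

All lengths are positive, and each pendant edge has length at least $k\sigma$. We claim that
$$d_{N_A}(a_x,b_y)=W+A(x,y).\tag{6}$$

The path that follows column $x$ up to $(x,y)$ and then follows row $y$ has this length. To see that it is shortest, let
$$h(i,j)=\sigma(j-1)+A(i,j)-A(i,1)$$
be the length of column $i$ between rows $1$ and $j$. Define
$$\varphi(i,j)=\begin{cases}h(i,j)&\text{if } i\le x,\\ h(x,j)+\sigma(i-x)&\text{if } i\ge x.\end{cases}$$

Along a horizontal edge, $\varphi$ changes by at most $4\beta=\sigma$. Along a vertical edge in a column $i\le x$, it changes by the length of that edge. Along a vertical edge in a column $i>x$, it changes by the length of the corresponding edge in column $x$. By supermodularity, this is at most the length of the edge in column $i$.

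Thus every path from $(x,1)$ to $(k,y)$ has length at least $\varphi(k,y)-\varphi(x,1)=h(x,y)+\sigma(k-x)$. Adding the two pendant edges proves (6).

The graph $N_A$ can be drawn in a disc with $a_1,\dots,a_k,b_1,\dots,b_k$ on the boundary, in this order. Let $H$ be the planar graph obtained by drawing the graph of one sheet inside $Z$ and the graph of the other sheet outside $Z$.

By (6), the ends of each edge of $G_M$ are joined in $H$ by a path of the same length. So $d_H\le d_M$ on $X$.

For the reverse inequality, it suffices to consider paths in $H$ whose ends lie in $X$ and whose inner vertices do not. Such a path is an edge of $Z$ or lies in one of the two graphs $N_A$. In the latter case, if it joins $a_x$ to $b_y$, then it has length at least $W+M(x,y)$ by (6). If it joins two vertices $a_x,a_{x'}$ or two vertices $b_y,b_{y'}$, then it has length at least $2k\sigma$, which exceeds their distance along $Z$. Hence $d_H\ge d_M$ on $X$. ∎

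## 6. Planar Metrics

The definition of a planar metric places no bound on the size of the realization or on the precision of its edge lengths. We first check that short certificates exist nonetheless.

**Lemma 6.1.** *PLANAR METRIC is in NP.*

*Proof.* By Theorem 2.1, a planar metric $(X,d)$ on $n$ points has a planar realization with $O(n^4)$ vertices, which we may take to be simple. A certificate consists of its underlying unweighted graph, together with one path for each pair of points of $X$.

The verifier tests planarity and solves a linear program of polynomial size. The variables are edge lengths $\ell_{uv}\ge0$, and potentials $\pi_s(v)$ for each $s\in X$ and each vertex $v$. The constraints are:

- the chosen path between $s$ and $t$ has length $d(s,t)$;
- $\pi_s(t)=d(s,t)$ for all $s,t\in X$;
- $|\pi_s(u)-\pi_s(v)|\le\ell_{uv}$ for each $s\in X$ and each edge $uv$.

A realization, together with a choice of shortest paths, gives a feasible solution. Conversely, in a feasible solution the distance between any $s,t\in X$ is exactly $d(s,t)$. Contracting the edges of length zero identifies no two points of $X$, and yields a planar realization. ∎

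**Theorem 6.2 (Main Theorem).** *PLANAR METRIC is NP-complete. It remains so for $n$-point metrics in which all distances are integers smaller than $n$.*

*Proof.* Membership in NP is Lemma 6.1. For hardness we use Theorem 2.2. Given a two-page formula $\Phi$, construct the $k\times k$ matrix $M_\Phi$. Apply the construction of Section 5 with $M=2M_\Phi$ and $\beta=4k^2$.

The metric $d_M$ has $n=O(k^3)$ points and is computable in polynomial time. Its distances are integers. They are smaller than $n$ because $Z$ is a spanning cycle with unit-length edges.

If $\Phi$ is satisfiable, then $d_M$ is planar by Theorem 4.2 and Lemma 5.2. If $d_M$ is planar, then $M_\Phi$ is two-sheeted by Lemma 5.1, and so $\Phi$ is satisfiable by Theorem 4.2. ∎

## 7. Distortion and Surfaces

### 7.1. Approximating Planar Distortion

Theorem 6.2 depends on distances being preserved exactly. We now give a different reduction that produces a polynomial gap in distortion. It uses edges of an intermediate length, called links. Each link permits a crossing, and a host may also ignore it at moderate cost.

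Consider a non-empty instance of BETWEENNESS on $[r]$. The element $j$ lies between $i$ and $k$ exactly when $k$ is not between $i$ and $j$, and $i$ is not between $j$ and $k$. We can therefore rewrite the instance as a list of constraints indexed by $c\in[m]$, each of the form
$$k_c\text{ does not lie between }i_c\text{ and }j_c.$$

We construct a graph $G$ from the following parts.

- There are disjoint paths $P_0,\dots,P_r$, called *wires*. Between its first and last vertex, $P_i$ has inner vertices $w(i,c,h)$ for $c\in[m]$ and $h\in[r]$, in lexicographic order of $(c,h)$.
- A new vertex is joined to the first vertex of each wire, forming a star $S$. Another new vertex is joined to the last vertex of each wire, forming a star $T$.
- For each $c\in[m]$ there is a path $C_c$ from $w(i_c,c,1)$ to $w(j_c,c,1)$. Its inner vertices are new vertices $u(c,h,i)$ for $h\in[r]$ and $i\in[r]\setminus\{i_c,j_c,k_c\}$, in lexicographic order of $(h,i)$.

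The pairs $\{u(c,h,i),w(i,c,h)\}$ are the *links*. They are pairwise disjoint, and they are not edges of $G$.

Let $N=|E(G)|$, and note that $|V(G)|\le N$. For an integer $\ell>N$, replace each edge of $G$ by a path of $\ell$ unit-length edges. The resulting number $n$ of vertices satisfies $N(\ell-1)<n\le N\ell$. Put $\lambda=\lceil\sqrt n\,\rceil$, so that $\lambda\ge N$. Add each link as an edge of length $\lambda$. Let $G'$ be the resulting weighted graph, and let $d$ be its shortest-path metric on all $n$ vertices.

**Lemma 7.1.** *If some linear order satisfies all constraints, then $\mathrm{pd}(d)\le10\sqrt n$.*

*Proof.* Draw the wires as vertical segments, with $P_0$ leftmost and the others in the satisfying order. Draw $S$ below them and $T$ above them. For each $c$, reserve a separate horizontal band containing all vertices $w(i,c,h)$.

Let $i^1,\dots,i^q$ be the indices of the wires strictly between $P_{i_c}$ and $P_{j_c}$, listed from $P_{i_c}$ towards $P_{j_c}$. None of them is $0$ or $k_c$. Select the links
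$$\{u(c,h,i^h),\,w(i^h,c,h)\},\qquad h\in[q].$$
Their ends occur on $C_c$ in this order. We can thus draw $C_c$ within its band so that it crosses the intermediate wires exactly at the ends of the selected links. Hence identifying the two ends of each selected link in the subdivision of $G$ gives a planar graph.

Define a host $H$ on the vertex set of $G'$ as follows. Delete all links that were not selected. For each selected link $uw$, where $w$ is the end on a wire, reattach to $w$ the two unit edges at $u$. The vertex $u$ becomes a leaf adjacent to $w$, so $H$ is planar. Give each edge of $H$ the $d$-distance between its ends as its length. Then $d_H\ge d$.

A reattached edge has length at most $\lambda+1$, and a selected link has length at most $\lambda$. So the ends of any unit edge of $G'$ are at distance at most $2\lambda+1$ in $H$.

There are at most $N$ links, so the total length of $H$ is at most
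$$N\ell+3\lambda N\le 2n+3\lambda^2\le5\lambda^2.$$
Since $H$ is connected, this also bounds the distance in $H$ between the ends of any link. Every edge of $G'$ is therefore stretched by a factor of at most $5\lambda$. It follows that $d_H\le5\lambda\cdot d\le10\sqrt n\cdot d$. ∎

**Lemma 7.2.** *If $\mathrm{pd}(d)<\ell/2$, then some linear order satisfies all constraints.*

*Proof.* Let $H$ be a planar host with distortion $\Delta<\ell/2$. For each unit edge of $G'$, fix a shortest path in $H$ between its ends. It has length at most $\Delta$. For a connected subgraph $F$ of $G$ with at least one edge, let $F^*$ be the union of the paths fixed for the unit edges in the subdivision of $F$. This is a connected subgraph of $H$.

Call two such subgraphs $F_1,F_2$ *separated* if they have no common vertex and no link joins them. Since the links are pairwise disjoint, every path in $G'$ between their subdivisions then traverses an entire subdivided edge. So the two subdivisions are at $d$-distance at least $\ell$. A common vertex of $F_1^*$ and $F_2^*$ would put them at distance at most $2\Delta<\ell$ in $H$. Hence $F_1^*$ and $F_2^*$ are disjoint.

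In particular, $S^*$ and $T^*$ are disjoint, and $P_0^*,\dots,P_r^*$ are pairwise disjoint. Moreover, $C_c^*$ is disjoint from $S^*$, $T^*$, $P_0^*$ and $P_{k_c}^*$.

The paths fixed along $P_i$ form a walk in $H$ from $S^*$ to $T^*$. Every edge of $P_i$ except the first is separated from $S$, and every edge except the last is separated from $T$. Thus the walk visits $S^*$ for the last time before it reaches the first inner vertex of $P_i$. Likewise, it visits $T^*$ for the first time after the last inner vertex of $P_i$.

Let $B_i$ be the set of vertices visited strictly between these two moments. The sets $B_i$ are pairwise disjoint and avoid $S^*\cup T^*$. Each $B_i$ induces a connected subgraph, contains all inner vertices of $P_i$, and has neighbours in both $S^*$ and $T^*$.

In a plane drawing of $H$, contract $S^*$, $T^*$ and each $B_i$ to single vertices. The result contains a plane copy of $K_{2,r+1}$, which orders $B_0,\dots,B_r$ cyclically. Cutting this order at $B_0$ gives a linear order of $[r]$.

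Suppose that $k_c$ lies between $i_c$ and $j_c$ in this order. Then the cycle through $S^*,B_0,T^*,B_{k_c}$ separates $B_{i_c}$ from $B_{j_c}$. However, $C_c^*$ connects these two sets and avoids that cycle. This contradicts planarity, so all constraints are satisfied. ∎

**Theorem 7.3.** *For each fixed $\varepsilon\in(0,1/2)$, it is NP-hard to distinguish $n$-point metrics with $\mathrm{pd}(d)\le10\sqrt n$ from those with $\mathrm{pd}(d)\ge n^{1-\varepsilon}$. Consequently, it is NP-hard to approximate $\mathrm{pd}$ within a factor of $n^{1/2-\varepsilon}$.*

*Proof.* Apply the construction with $\ell=(2N)^{\lceil1/\varepsilon\rceil}$. It takes polynomial time. Since $n\ge\ell$, we have $n^\varepsilon\ge2N$, and so
$$\ell/2\ge n/(2N)\ge n^{1-\varepsilon}.$$
The first statement now follows from Theorem 2.3 and Lemmas 7.1 and 7.2.

For the second statement, apply the first with $\varepsilon/2$. The ratio of the two bounds is $n^{1/2-\varepsilon/2}/10$, which exceeds $n^{1/2-\varepsilon}$ for all sufficiently large $n$. ∎

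### 7.2. Hosts of Bounded Genus

By the additivity of Euler genus, a graph of Euler genus at most $g$ has at most $g$ pairwise vertex-disjoint non-planar subgraphs [MT01, Section 4.4]. This allows us to transfer both hardness results to surfaces.

**Theorem 7.4.** *Let $\mathcal G$ be a class of graphs of bounded Euler genus that contains all planar graphs. It is NP-hard to decide whether a metric is realized by a graph in $\mathcal G$. For each fixed $\varepsilon\in(0,1/2)$, it is also NP-hard to approximate within a factor of $n^{1/2-\varepsilon}$ the least distortion of a host in $\mathcal G$.*

*Proof.* Let $g$ bound the Euler genus of the graphs in $\mathcal G$. Let $(X,d)$ be a metric with $n\ge2$ points and diameter $D$. Fix $x_0\in X$ and put $R=2nD+1$. Define a metric $d'$ on $g+1$ disjoint copies of $X$. Within a copy, it agrees with $d$. The distance between $x$ and $y$ in different copies is $d(x,x_0)+R+d(x_0,y)$.

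Suppose that $d$ has a planar host with distortion $\Delta$. Take $g+1$ copies of it, and join each copy of $x_0$ to one new vertex by an edge of length $R/2$. This is a planar host for $d'$ with distortion $\Delta$.

Conversely, suppose that $d'$ has a host in $\mathcal G$ with distortion $\Delta\le n$. For each copy of $X$, take the union of shortest paths between all pairs of its points. Every vertex of this union is within distance $nD$ of that copy. Since $R>2nD$, the $g+1$ unions are pairwise disjoint. One of them is therefore planar, and it is a host for $d$ with distortion $\Delta$.

Hence $d'$ has a realization in $\mathcal G$ if and only if $d$ is planar. Since $\mathrm{pd}(d)\le n-1$, the infimum of the distortions of hosts for $d'$ in $\mathcal G$ equals $\mathrm{pd}(d)$. The number of points has grown only by the constant factor $g+1$. The result follows from Theorem 6.2 and from Theorem 7.3 applied with $\varepsilon/2$. ∎

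## References

[ADN15] P. Angelini, G. Da Lozzo, and D. Neuwirth. Advancements on SEFE and partitioned book embedding problems. *Theoretical Computer Science*, 575, 2015.

[BIS07] M. Bădoiu, P. Indyk, and A. Sidiropoulos. Approximation algorithms for embedding general metrics into trees. In *Proc. SODA*, 2007.

[Bun74] P. Buneman. A note on the metric properties of trees. *Journal of Combinatorial Theory, Series B*, 17, 1974.

[CDNRV12] V. Chepoi, F. F. Dragan, I. Newman, Y. Rabinovich, and Y. Vaxès. Constant approximation algorithms for embedding graph metrics into trees and outerplanar graphs. *Discrete & Computational Geometry*, 47, 2012.

[CO20] H.-C. Chang and T. Ophelders. Planar emulators for Monge matrices. In *Proc. CCCG*, 2020.

[CT25] Y. Chen and Z. Tan. Path and intersections: Characterization of quasi-metrics in directed Okamura–Seymour instances. In *Proc. SODA*, 2025.

[dBK12] M. de Berg and A. Khosravi. Optimal binary space partitions for segments in the plane. *International Journal of Computational Geometry & Applications*, 22, 2012.

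[FR06] J. Fakcharoenphol and S. Rao. Planar graphs, negative weight edges, shortest paths, and near linear time. *Journal of Computer and System Sciences*, 72, 2006.

[HLST88] C. A. J. Hurkens, L. Lovász, A. Schrijver, and É. Tardos. How to tidy up your set-system? In *Combinatorics (Eger, 1987)*, Colloquia Mathematica Societatis János Bolyai 52, 1988.

[HY65] S. L. Hakimi and S. S. Yau. Distance matrix of a graph and its realizability. *Quarterly of Applied Mathematics*, 22, 1965.

[KNZ14] R. Krauthgamer, H. L. Nguyễn, and T. Zondiner. Preserving terminal distances using minors. *SIAM Journal on Discrete Mathematics*, 28, 2014.

[Kra91] J. Kratochvíl. String graphs. II. Recognizing string graphs is NP-hard. *Journal of Combinatorial Theory, Series B*, 52, 1991.

[MS10] J. Matoušek and A. Sidiropoulos. Inapproximability for metric embeddings into $\mathbb R^d$. *Transactions of the American Mathematical Society*, 362, 2010.

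[MT01] B. Mohar and C. Thomassen. *Graphs on Surfaces*. Johns Hopkins University Press, 2001.

[Opa79] J. Opatrný. Total ordering problem. *SIAM Journal on Computing*, 8, 1979.
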